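\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{thm-restate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\ac}{\mathfrak{a}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pdim}{pdim}

\begin{document}

\title[Ideals of poset homomorphisms]{Regularity and projective dimension of ideals of poset homomorphisms beyond the unmixed case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
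Juhnke-Kubitzke, Katth\"an and Saeedi Madani computed the regularity and the projective dimension of the ideal $L(P,Q)$ of order-preserving maps $P\to Q$ when it is unmixed. They conjectured that the first formula always holds and that the second is always an upper bound. We disprove both parts of this conjecture. For every $Q$ we determine the optimal linear bound for the regularity in terms of $|P|$. We characterize the posets $Q$ for which the regularity formula holds for all $P$, and the posets $P$ for which it holds for all $Q$. We also characterize the posets $Q$ for which the projective dimension is bounded linearly in the width of $P$.
\end{abstract}

\maketitle

\section{Introduction}

Monomial ideals built from partial orders form a rich source of examples in which homological invariants can be read off from combinatorial data. For finite posets $P$ and $Q$, Fl{\o}ystad, Greve and Herzog \cite{FGH} introduced the ideal $L(P,Q)$ in $S_{P,Q}=\KK[x_{p,q}\colon p\in P,\ q\in Q]$ generated by the monomials
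\[ u_\phi=\prod_{p\in P}x_{p,\phi(p)}, \]
where $\phi$ runs over the order-preserving maps $P\to Q$. We write $\KK[P,Q]$ for the quotient ring. The case in which one of the posets is a chain goes back to \cite{EHM}, and Alexander duality for these ideals was studied in \cite{HQS}.

Let $\ac(\cdot)$ denote the \emph{width}, that is, the largest size of an antichain. Let $s$ and $r$ be the numbers of connected components of $P$ and $Q$. Juhnke-Kubitzke, Katth\"an and Saeedi Madani \cite[Theorem~4.3]{JKS} proved that, if $L(P,Q)$ is unmixed, then
\begin{align}
\reg\KK[P,Q]&=\ac(Q)\cdot(|P|-s)+s-1,\tag{R}\label{R}\\
\pdim\KK[P,Q]&\leq\ac(P)\cdot(|Q|-r)+s(r-1)+1,\tag{P}\label{P}
\end{align}
with equality in \eqref{P}. They conjectured that \eqref{R} and \eqref{P} hold for all posets \cite[Conjecture~6.1]{JKS}, and they proved the inequality ``$\geq$'' in \eqref{R} in general. Later, D'Al{\`i}, Fl{\o}ystad and Nematbakhsh \cite{DFN} described the multigraded Betti numbers when $P$ is a chain. Navarra, Qureshi and Seyed Fakhari \cite{NQS} recently obtained an analogous lower bound for the regularity of ideals of weak graph homomorphisms. We are not aware of further progress on the conjecture.

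We show that both parts of the conjecture are false, and we find out what replaces them. Section~\ref{sect:aux} provides the tools, and Section~\ref{sect:reg} treats the regularity. Call a subset $Z\subseteq Q$ \emph{rigid} if for all $z<z'$ in $Z$ there are incomparable elements $v\leq z$, $v'\leq z'$ and incomparable elements $w\geq z$, $w'\geq z'$ in $Q$. Let $\rho(Q)$ be the largest size of a rigid subset. Antichains are rigid, so $\rho(Q)\geq\ac(Q)$. Our first result says that $\rho(Q)$ is the correct coefficient in \eqref{R}.

\begin{restatable*}{theorem}{Target}\label{thm:target}
Let $Q$ be a poset.
\begin{itemize}
\item[{\em(a)}] For every poset $P$ with $s$ connected components,
\[ \reg\KK[P,Q]\leq\rho(Q)\cdot(|P|-s)+s-1. \]
\item[{\em(b)}] There is a constant $c$ such that for every $n\geq c$ some connected poset $P$ with $n$ elements satisfies $\reg\KK[P,Q]\geq\rho(Q)\cdot(n-c)$.
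\end{itemize}
In particular, \eqref{R} holds for all $P$ if and only if $\rho(Q)=\ac(Q)$.
\end{restatable*}

If instead $P$ is fixed, the answer depends on the blocks of its Hasse diagram. An element of a poset is called \emph{inner} if it is neither minimal nor maximal.

\begin{restatable*}{theorem}{Source}\label{thm:source}
For a poset $P$ the following conditions are equivalent:
\begin{itemize}
\item[{\em(a)}] Formula \eqref{R} holds for all $Q$.
\item[{\em(b)}] There is a constant $c$ with $\reg\KK[P,Q]\leq c\cdot\ac(Q)$ for all $Q$.
\item[{\em(c)}] Every block of $P$, viewed as a poset, has at most one inner element.
\end{itemize}
\end{restatable*}

Without restrictions on $P$ and $Q$, the regularity can be exponential in $|P|$ even if $\ac(Q)=2$, and it is never worse than exponential for bounded $\ac(Q)$ (Proposition~\ref{prop:exp}).

Section~\ref{sect:pdim} concerns the projective dimension. Let $X$ be the poset on five elements with $\alpha,\alpha'<\mu<\omega,\omega'$, in which $\{\alpha,\alpha'\}$ and $\{\omega,\omega'\}$ are antichains.

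\begin{restatable*}{theorem}{Projective}\label{thm:pdim}
For a poset $Q$ the following conditions are equivalent:
\begin{itemize}
\item[{\em(a)}] $\pdim\KK[P,Q]\leq\ac(P)\cdot|Q|$ for all $P$.
\item[{\em(b)}] There is a constant $c$ with $\pdim\KK[P,Q]\leq c\cdot\ac(P)$ for all connected $P$.
\item[{\em(c)}] $Q$ has no subposet isomorphic to $X$.
\end{itemize}
\end{restatable*}

The bound in (a) is attained by a pair of connected posets that violates \eqref{P} (Example~\ref{ex:crown}). Finally, we prove the whole conjecture for two large classes. Let $\Vc$ be the class of posets obtained from singletons by repeatedly taking disjoint unions and adjoining a least or a greatest element. This class was studied by Hasebe and Tsujie \cite[Section~4]{HT}.

\begin{restatable*}{theorem}{Positive}\label{thm:positive}
Suppose that the Hasse diagram of $P$ is a forest, or that $Q\in\Vc$. Then \eqref{R} and \eqref{P} hold. If moreover $Q$ has a least and a greatest element, then \eqref{P} is an equality.
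\end{restatable*}

By \cite[Proposition~3.8]{JKS}, every pair with $L(P,Q)$ unmixed satisfies the hypothesis of this theorem. We do not obtain a full classification of the posets satisfying \eqref{P}; the remaining questions are stated in Section~\ref{sect:open}.

\section{Notations and conventions}

\subsection{Partial orders}
Posets are finite, and $P$ and $Q$ are nonempty. Subposets carry the induced order, and $[n]$ is the chain $1<\dots<n$. We put $\dn q=\{q'\colon q'\leq q\}$ and $\up q=\{q'\colon q'\geq q\}$. An \emph{order ideal} is a subset that contains $\dn q$ whenever it contains $q$. We write $p\lessdot p'$ if $p'$ covers $p$. When a poset is defined by a list of relations, we mean the order they generate. By Dilworth's theorem, $P$ is a union of $\ac(P)$ chains. Reversing the orders of both $P$ and $Q$ does not change $L(P,Q)$.

A \emph{block} of $P$ is a maximal $2$-connected subgraph or a bridge of its Hasse diagram. A path between two vertices of a block stays in that block. Hence each block is the Hasse diagram of the subposet on its vertices, and we identify the two. If $P$ is connected with blocks $B_1,\dots,B_k$, then $\sum_i(|B_i|-1)=|P|-1$.

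\subsection{Minimal free resolutions}
The field $\KK$ is arbitrary, and all homology has coefficients in $\KK$. The zero module has projective dimension $-\infty$.

For $R\subseteq P\times Q$ we put $R_p=\{q\colon(p,q)\in R\}$. An order-preserving map \emph{lies in} $R$ if its graph is contained in $R$. Let $\Delta_R=\Delta_R(P)$ be the simplicial complex of all subsets of $R$ in which no order-preserving map $P\to Q$ lies. All Betti numbers of $\KK[P,Q]$ occur in squarefree multidegrees, and Hochster's formula (see \cite{HH}) reads
\[ \beta_{i,R}(\KK[P,Q])=\dim_\KK\tilde H_{|R|-i-1}(\Delta_R). \]
Thus $\reg\KK[P,Q]$ is the largest $\delta$ with $\tilde H_{\delta-1}(\Delta_R)\neq0$ for some $R$. By the Taylor resolution, $\beta_{i,R}\neq0$ implies that $R$ is the union of the graphs of $i$ order-preserving maps.

We use the following known facts.
\begin{itemize}
\item[(F1)] If $P_1,\dots,P_s$ and $Q_1,\dots,Q_r$ are the components of $P$ and $Q$, then
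\begin{align*}
\reg\KK[P,Q]&=\sum_{i,j}\reg\KK[P_i,Q_j]+(s-1),\\
\pdim\KK[P,Q]&=\sum_{i,j}\pdim\KK[P_i,Q_j]-(s-1)
\end{align*}
\cite[Corollary~3.2]{JKS}. In particular, \eqref{R} and \eqref{P} pass from the components to $P$ and $Q$.
\item[(F2)] The inequality ``$\geq$'' in \eqref{R} always holds \cite[Proposition~4.2]{JKS}.
\item[(F3)] If $Q$ has a least and a greatest element, then $\pdim\KK[P,Q]\geq\ac(P)(|Q|-1)+1$ \cite[Proposition~4.5]{JKS}.
\item[(F4)] If $P$ is a chain, then $\KK[P,Q]$ is Cohen-Macaulay of codimension $|Q|$, so $\pdim\KK[P,Q]=|Q|$ \cite[Corollary~2.5]{EHM}.
\end{itemize}

\section{Auxiliary results}\label{sect:aux}

\subsection{Lower bounds from lists}
Let $I\subseteq S$ be a squarefree monomial ideal. A \emph{specialization} of $I$ is an ideal $J\subseteq S'$ obtained by setting some variables to $0$ and some to $1$. If $J\neq S'$, then
\begin{equation}\label{eq:spec}
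\reg S'/J\leq\reg S/I\quad\text{and}\quad\pdim S'/J\leq\pdim S/I.
\end{equation}
For $x=0$ this follows from Hochster's formula. For $x=1$, note that $x-1$ is a nonzerodivisor on $S/I$. Hence the substitution turns a multigraded free resolution of $S/I$ into one of $S'/J$ whose shifts are no larger.

Suppose that a \emph{list} $\Lambda_p\subseteq Q$ is given for each $p\in P$. We call an order-preserving map $\phi\colon P\to Q$ \emph{admissible} if $\phi(p)\in\Lambda_p$ for all $p$.

\begin{lemma}\label{lem:lists}
Let lists be given.
\begin{itemize}
\item[{\em(a)}] Let $\emptyset\neq T\subseteq P$. Suppose that the admissible maps have exactly $N$ restrictions to $T$, and that any two of these differ at every element of $T$. Then $\reg\KK[P,Q]\geq N(|T|-1)$.
\item[{\em(b)}] Let $W\subseteq P\times Q$. Suppose that the graph of every admissible map meets $W$, and that for each $w\in W$ the graph of some admissible map meets $W$ only in $w$. Then $\pdim\KK[P,Q]\geq|W|$.
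\end{itemize}
\end{lemma}
\begin{proof}
Set $x_{p,q}=0$ for $q\notin\Lambda_p$. Of the remaining variables, set to $1$ those with $p\notin T$ in (a), and those with $(p,q)\notin W$ in (b). In (a) we obtain a complete intersection of $N$ monomials of degree $|T|$. In (b) we obtain an ideal generated by $|W|$ variables. Now apply \eqref{eq:spec}.
\end{proof}

\subsection{Reduced multidegrees}
Let $z,z'\in R_p$ be distinct. We say that $z'$ is \emph{replaceable by $z$ at $p$} if every map $\phi$ that lies in $R$ and has $\phi(p)=z'$ stays order-preserving when its value at $p$ is changed to $z$. The deletion of vertices in the next proof is a standard device; it is used for chains $P$ in \cite[Section~2]{DFN}.

\begin{lemma}\label{lem:reduced}
For all $P$ and $Q$ there is a set $R\subseteq P\times Q$ such that:
\begin{itemize}
\item[{\em(a)}] every element of $R$ belongs to the graph of a map lying in $R$;
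\item[{\em(b)}] no element of any $R_p$ is replaceable by another one at $p$;
\item[{\em(c)}] $\reg\KK[P,Q]\leq\sum_{p\neq p_0}|R_p|$ for every $p_0\in P$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\delta=\reg\KK[P,Q]$. If $\delta=0$, take $R=\emptyset$. Otherwise $|P|\geq2$, and we choose $R$ minimal with $\tilde H_{\delta-1}(\Delta_R)\neq0$. Then $R$ is the union of the graphs of $|R|-\delta$ maps. This gives (a), and it gives $|R_{p_0}|\leq|R|-\delta$, which is (c).

Suppose that $z'$ is replaceable by $z$ at $p$, and let $F$ be a face of $\Delta_R$ containing $(p,z)$. A map lying in $F\cup\{(p,z')\}$ would have the value $z'$ at $p$, and changing this value to $z$ would give a map lying in $F$. So $F\cup\{(p,z')\}$ is a face. Hence the link of $(p,z)$ is a cone, and deleting $(p,z)$ preserves the homotopy type of $\Delta_R$. This contradicts the minimality of $R$.
\end{proof}

\subsection{Reduction to the blocks}
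The following proposition extends the join decomposition that was found for chains in \cite[Section~2]{DFN}.

\begin{proposition}\label{prop:blocks}
Let $P$ be connected with blocks $B_1,\dots,B_k$, where $k\geq1$. For $R\subseteq P\times Q$ there is a homotopy equivalence
\[ \Delta_R(P)\simeq\Delta_{R\cap(B_1\times Q)}(B_1)*\dots*\Delta_{R\cap(B_k\times Q)}(B_k), \]
where the factors of the join are placed on disjoint vertex sets. In particular, $\reg\KK[P,Q]\leq\sum_i\reg\KK[B_i,Q]$.
\end{proposition}
\begin{proof}
By induction it suffices to treat a decomposition $P=P_1\cup P_2$ with $P_1\cap P_2=\{v\}$ and $|P_1|,|P_2|\geq2$, such that each cover relation of $P$ belongs to $P_1$ or $P_2$. A map on $P$ is then order-preserving if and only if its restrictions to $P_1$ and $P_2$ are. For $F\subseteq R$ put $F^i=F\cap(P_i\times Q)$ and
\[ \Gamma_F=\Delta_{F^1}(P_1)*\Delta_{F^2}(P_2). \]

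Identifying the two copies of each vertex $(v,q)$ defines a simplicial map $\Gamma_R\to\Delta_R(P)$. Indeed, let $F_i\in\Delta_{R^i}(P_i)$, and suppose that a map $\phi$ lies in $F_1\cup F_2$. If $(v,\phi(v))\in F_i$, then $\phi|_{P_i}$ lies in $F_i$, which is impossible.

The preimage of the simplex on a nonempty face $F$ of $\Delta_R(P)$ is $\Gamma_F$. If $F_v=\emptyset$, then $\Gamma_F$ is a simplex. Otherwise pick $q\in F_v$. Since $F$ is a face, for at least one $i$ no map $P_i\to Q$ with $v\mapsto q$ lies in $F^i$. The corresponding copy of $(v,q)$ is a cone point of $\Gamma_F$. So all these preimages are contractible, and the map is a homotopy equivalence by Quillen's fiber lemma \cite[Theorem~10.5]{Bj}. The bound for the regularity follows from the K\"unneth formula for joins.
\end{proof}

\section{The regularity}\label{sect:reg}

\subsection{Fixing the target}
We repeat the definition from the introduction.

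\begin{definition}
A pair $z<z'$ in $Q$ is \emph{rigid} if there are incomparable elements $v\leq z$, $v'\leq z'$ and incomparable elements $w\geq z$, $w'\geq z'$ in $Q$. A subset of $Q$ is \emph{rigid} if all its pairs $z<z'$ are rigid, and $\rho(Q)$ is the largest size of a rigid subset.
\end{definition}

For the lower bound we use operations on $Q$ that always return one of their arguments. Such \emph{conservative polymorphisms}, and their encoding by lists on a power of $Q$, are a standard tool in constraint satisfaction; see \cite{Bu}. The next lemma is in the spirit of the study of projective ordered sets begun in \cite{Co}.

\begin{lemma}\label{lem:conservative}
Let $Z=\{z_1,\dots,z_N\}\subseteq Q$ be rigid, and let $C$ be the connected component of $\zb=(z_1,\dots,z_N)$ in the product poset $Q^N$. Let $f,g\colon C\to Q$ be order-preserving maps, each of which sends every tuple to one of its entries. If $f\leq g$ pointwise, then $f(\zb)=g(\zb)$.
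\end{lemma}
\begin{proof}
Assume that $z:=f(\zb)<z':=g(\zb)$. All tuples used below are linked to $\zb$ by comparabilities, so they belong to $C$.

\smallskip\noindent{\sf Step 1.}
Obtain $\ab\leq\zb$ by replacing each entry $z_i\leq z$ by a minimal element of $Z$ below it. Since $f(\ab)\leq z$, the value $e:=f(\ab)$ is one of the new entries. So $e$ is minimal in $Z$. Dually, obtain $\bb\geq\zb$ by replacing each entry $z_i\geq z'$ by a maximal element of $Z$ above it. Then $e':=g(\bb)\geq z'$ is maximal in $Z$. Put
\[ I=\{i\colon a_i=e\},\qquad I'=\{i\colon b_i=e'\}. \]
We have $z_i\leq z$ for $i\in I$, and $z_i\geq z'$ for $i\in I'$. Hence $I\cap I'=\emptyset$, and $b_i=z_i$ for $i\in I$. For a tuple $\mathbf{y}$ and $q\in Q$, let $\mathbf{y}[q]$ be the tuple obtained by putting $q$ in all positions of $I$.

\smallskip\noindent{\sf Step 2.}
There is an element $v\leq e$ such that each $c\in Z$ with $c>e$ lies weakly above an element $v_c$ incomparable with $v$. Indeed, if $\dn e$ is not a chain, take incomparable $v,v'\in\dn e$ and let $v_c=v'$. If $\dn e$ is a chain, take $v=e$. Rigidity of $e<c$ then gives incomparable $u\leq e$ and $v_c\leq c$. Here $v_c\not\geq e$ because $v_c\not\geq u$, and $v_c\not\leq e$ because $\dn e$ is a chain.

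Obtain $\ab'\leq\ab$ by replacing each entry $c>e$ by $v_c$. We claim that $f(\ab')=e$. The entries of $\ab$ outside $I$ belong to $Z\setminus\{e\}$, so none of them is $\leq e$. As $f(\ab[v])\leq f(\ab)=e$, we get $f(\ab[v])=v$. No entry of $\ab'$ outside $I$ is $\leq v$, and $\ab'[v]\leq\ab[v]$. Thus $f(\ab'[v])=v$. Finally, $\ab'[v]\leq\ab'\leq\ab$ gives $v\leq f(\ab')\leq e$. The only entry of $\ab'$ between $v$ and $e$ is $e$, and the claim follows.

\smallskip\noindent{\sf Step 3.}
Since $z<e'$ is rigid, there are incomparable $w\geq z$ and $w'\geq e'$. We have $\ab'[w]\geq\ab'$, so $f(\ab'[w])\geq e$. No entry of $\ab'$ outside $I$ is $\geq e$. Therefore $f(\ab'[w])=w$.

Obtain $\bb'\geq\bb$ by putting $w'$ in all positions of $I'$. No entry of $\bb$ outside $I'$ is $\geq e'$, so $g(\bb')=w'$. For $i\in I$ we have $b_i'=z_i\leq z\leq w$. Hence $\bb'[w]\geq\bb'$ and $g(\bb'[w])\geq w'$. The only entry of $\bb'[w]$ that is $\geq w'$ is $w'$ itself, so $g(\bb'[w])=w'$.

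Since $\ab'\leq\zb\leq\bb'$, we have $\ab'[w]\leq\bb'[w]$. Consequently
\[ w=f(\ab'[w])\leq g(\ab'[w])\leq g(\bb'[w])=w', \]
a contradiction.
\end{proof}

\Target
\begin{proof}
(a) By (F1) we may assume that $P$ is connected. Choose $R$ as in Lemma~\ref{lem:reduced}. By part (c) of that lemma, it suffices to show that every $R_p$ is rigid.

Call a pair $z<z'$ \emph{low} if every element of $\dn z$ is comparable with every element of $\dn z'$. A pair that is not rigid is low in $Q$ or in the reversed poset. By symmetry, we only have to exclude low pairs.

Let $p$ be minimal among the elements for which $R_p$ contains a low pair $z<z'$. By Lemma~\ref{lem:reduced}(a), some map $\psi$ lying in $R$ has $\psi(p)=z$. Let $\phi$ lie in $R$ with $\phi(p)=z'$, and let $p_0<p$. Then $\phi(p_0)\leq z'$, so $\phi(p_0)$ is comparable with $z$. If $\phi(p_0)>z$, then
\[ \psi(p_0)\leq z<\phi(p_0)\leq z', \]
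and $\psi(p_0)<\phi(p_0)$ is a low pair in $R_{p_0}$. This contradicts the choice of $p$. So $\phi(p_0)\leq z$ for all $p_0<p$. Hence $z'$ is replaceable by $z$ at $p$, which contradicts Lemma~\ref{lem:reduced}(b).

(b) Let $Z$ be a rigid set of size $N=\rho(Q)$, and let $\zb$ and $C$ be as in Lemma~\ref{lem:conservative}. Put $c=2|C|+1$. Obtain $P$ from $C\times[2]$ by inserting an antichain $T$ of $n-c+1$ new elements between $(\zb,1)$ and $(\zb,2)$. Then $P$ is connected and has $n$ elements. Give $(\mathbf{y},i)$ the set of entries of $\mathbf{y}$ as its list, and give each element of $T$ the list $Z$.

If $\phi$ is admissible, then Lemma~\ref{lem:conservative} applies to $f=\phi(\cdot,1)$ and $g=\phi(\cdot,2)$. So $\phi$ is constant on $T$. Each $z_i$ occurs as this constant, by means of the $i$th projection. Lemma~\ref{lem:lists}(a) now gives $\reg\KK[P,Q]\geq N(n-c)$.

The last assertion follows from (a), (b) and (F2).
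\end{proof}

\begin{example}
Let $Q$ be obtained from a possibly empty chain by adding two incomparable elements at the bottom and two at the top. All pairs $z<z'$ are rigid, so $\rho(Q)=|Q|$, whereas $\ac(Q)=2$. In particular, \eqref{R} already fails for a target with four elements. In contrast, the zigzag $q_1>q_2<q_3>q_4$ has only the rigid pair $q_2<q_3$. It satisfies $\rho=\ac=2$, so for this target \eqref{R} holds for every $P$.
\end{example}

\subsection{Fixing the source}

\Source
\begin{proof}
The implication ``(a)$\Rightarrow$(b)'' is trivial.

\smallskip\noindent``(c)$\Rightarrow$(a)'':
By (F1), (F2) and Proposition~\ref{prop:blocks}, it suffices to prove $\reg\KK[B,Q]\leq\ac(Q)(|B|-1)$ for each block $B$. Choose $R\subseteq B\times Q$ as in Lemma~\ref{lem:reduced}. If $p$ is minimal in $B$ and $z<z'$ belong to $R_p$, then $z'$ is replaceable by $z$ at $p$. Hence $R_p$ is an antichain, and the same holds for maximal $p$. Now apply Lemma~\ref{lem:reduced}(c), taking for $p_0$ the inner element of $B$ if there is one.

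\smallskip\noindent``(b)$\Rightarrow$(c)'':
Suppose that a block $B$ has two inner elements $p$ and $p'$. Then $B$ is $2$-connected. Split $p$ into two adjacent vertices, one incident with the edges of $B$ going down from $p$ and the other with those going up. The graph stays $2$-connected. Do the same with $p'$. Any two edges of a $2$-connected graph lie on a common cycle. Applying this to the two new edges and contracting them, we find a cycle $\Omega$ in $B$ on which each of $p$ and $p'$ has one lower and one upper neighbor.

We shall choose a poset $\Lambda_u$ for every $u\in P$, and a relation between $\Lambda_u$ and $\Lambda_{u'}$ for every cover $u\lessdot u'$. Let $Q$ be the disjoint union of the $\Lambda_u$, with the order generated by their orders and by these relations, directed from $\Lambda_u$ up to $\Lambda_{u'}$. We use the $\Lambda_u$ as lists. Clearly $\ac(Q)\leq\sum_u\ac(\Lambda_u)$. Let $u\lessdot u'$, $\lambda\in\Lambda_u$ and $\lambda'\in\Lambda_{u'}$. As nothing lies between $u$ and $u'$, we have $\lambda\leq\lambda'$ in $Q$ if and only if there is a related pair $(\kappa,\kappa')$ with $\lambda\leq\kappa$ in $\Lambda_u$ and $\kappa'\leq\lambda'$ in $\Lambda_{u'}$.

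For $u\notin\Omega$ let $\Lambda_u$ be a singleton. For each cover that is not an edge of $\Omega$ take the full relation. Only the edges of $\Omega$ then restrict the admissible maps. Fix an integer $d\geq1$.

\smallskip\noindent{\sf Case I.} $p$ and $p'$ are not adjacent on $\Omega$.\\
Then $\Omega\setminus\{p,p'\}$ consists of two paths $\Pi$ and $\Pi'$. For $u$ on these paths let $\Lambda_u$ be an antichain with elements $(a,j)$, where $a,j\in[d]$. Along the paths take equality as the relation. Let $\Lambda_p$ and $\Lambda_{p'}$ each consist of the triples $(a,b,j)\in[d]^3$. Relate $(a,b,j)$ to $(a,j)$ at the neighbor on $\Pi$, and to $(b,j)$ at the neighbor on $\Pi'$.

Order $\Lambda_p$ as a disjoint union of $d^2$ chains, one for each $(a,b)$. In each chain let $j$ increase upwards if the neighbor of $p$ on $\Pi$ is below $p$, and downwards otherwise. Order $\Lambda_{p'}$ in the same way, except that $j$ decreases upwards if the neighbor of $p'$ on $\Pi$ is below $p'$, and downwards otherwise.

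An admissible map $\phi$ has a constant label $(a,j)$ on $\Pi$ and a constant label $(b,j')$ on $\Pi'$. Then $\phi(p)=(a,b,j_1)$ with $j\leq j_1\leq j'$, and $\phi(p')=(a,b,j_2)$ with $j\geq j_2\geq j'$. So $\phi(p)$ and $\phi(p')$ both have the label $(a,b,j)$. Every triple occurs. Lemma~\ref{lem:lists}(a) with $T=\{p,p'\}$ gives $\reg\KK[P,Q]\geq d^3$, while $\ac(Q)\leq d^2|P|$.

\smallskip\noindent{\sf Case II.} $p$ and $p'$ are adjacent on $\Omega$, say $p\lessdot p'$.\\
Then $\Omega\setminus\{p,p'\}$ is a path $\Pi$ from a lower neighbor of $p$ to an upper neighbor of $p'$. On $\Pi$ use antichains with elements $j\in[d]$, related by equality. Let $\Lambda_p$ and $\Lambda_{p'}$ each be the disjoint union of the $d$ chains $(a,1)<\dots<(a,d)$, where $a\in[d]$. Relate these two lists by equality, and relate $(a,j)$ to $j$ at the neighbor on $\Pi$.

An admissible map with label $j$ on $\Pi$ has $\phi(p)=(a,j_1)$ and $\phi(p')=(a,j_2)$ with $j\leq j_1\leq j_2\leq j$. Every pair $(a,j)$ occurs. Hence $\reg\KK[P,Q]\geq d^2$, while $\ac(Q)\leq d|P|$.

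\smallskip
In both cases $\reg\KK[P,Q]/\ac(Q)\geq d/|P|$. As $d$ is arbitrary, (b) fails.
\end{proof}

The smallest poset violating condition (c) is the Boolean lattice with four elements.

\subsection{Growth for bounded width}
The next result shows that, for each fixed bound $\ac(Q)\leq a$ with $a\geq2$, the largest possible regularity grows exponentially with $|P|$.

\begin{proposition}\label{prop:exp}
For all posets, $\reg\KK[P,Q]<(\ac(Q)+1)^{|P|}$. For each $k\geq1$ there are a connected poset $P$ with $7k-1$ elements and a poset $Q$ of width $2$ such that $\reg\KK[P,Q]\geq2^k$.
\end{proposition}
\begin{proof}
Choose $R$ as in Lemma~\ref{lem:reduced}. For $z\in R_p$ put
\[ E(z)=\{(p_0,q)\in R\colon p_0<p,\ q\leq z\}. \]
If $z<z'$ and $E(z)=E(z')$, then $z'$ is replaceable by $z$ at $p$. So $E$ increases strictly along every chain in $R_p$, and Dilworth's theorem gives
\[ |R_p|\leq\ac(Q)\Bigl(1+\sum_{p_0<p}|R_{p_0}|\Bigr). \]
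Induction along a linear extension of $P$ yields $1+|R|\leq(\ac(Q)+1)^{|P|}$. This proves the first claim.

For the second, let $Q$ consist of the pairs $(\ell,i)$ with \emph{row} $1\leq\ell\leq2k+1$ and \emph{column} $-1\leq i\leq2^k$. Put $(\ell,i)\leq(\ell',i')$ if $\ell'\geq\ell+2$, or if $\ell'\in\{\ell,\ell+1\}$ and $i\leq i'$. The rows of each parity form a chain, so $\ac(Q)=2$.

For $j\in[k]$ put $\bar\jmath=2k+1-j$. Let $P$ consist of a chain
\[ p_1<m_1<p_2<\dots<m_{2k-1}<p_{2k} \]
and of elements $s_j<y_j<t_j$ for $j\in[k]$, with $s_j<p_j$ and $p_{\bar\jmath}<t_j$. For $0\leq i<2^k$ let $\varepsilon_j(i)$ be the $j$th of the $k$ binary digits of $i$, read from the left. With $i$ running over $0\leq i<2^k$, define the lists
\[ \Lambda_{m_\ell}=\{(\ell+1,i)\},\qquad\Lambda_{p_j}=\{(j+\varepsilon_j(i),i)\},\qquad\Lambda_{p_{\bar\jmath}}=\{(\bar\jmath+\varepsilon_j(i),i)\}. \]
Moreover, consider the two incomparable pairs
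\[ v_j=(j,0),\quad v_j'=(j+1,-1)\qquad\text{and}\qquad w_j=(\bar\jmath,2^k),\quad w_j'=(\bar\jmath+1,2^k-1), \]
and put $\Lambda_{s_j}=\{v_j,v_j'\}$, $\Lambda_{y_j}=\{v_j',w_j\}$ and $\Lambda_{t_j}=\{w_j,w_j'\}$.

Let $\phi$ be admissible, and let $i_\ell$ be the column of $\phi(p_\ell)$. Consecutive elements of the long chain are mapped to equal or adjacent rows, so $i_1\leq\dots\leq i_{2k}$. If $\varepsilon_j(i_j)=0$, then $\phi(p_j)$ is in row $j$. This forces in turn $\phi(s_j)=v_j$, $\phi(y_j)=w_j$, $\phi(t_j)=w_j$ and $\varepsilon_j(i_{\bar\jmath})=0$. Thus $\varepsilon_j(i_{\bar\jmath})\leq\varepsilon_j(i_j)$ for all $j$.

We claim that $i_j$ and $i_{\bar\jmath}$ share their first $j$ digits. By induction and the monotonicity of the $i_\ell$, they share the first $j-1$ digits. Then $i_j\leq i_{\bar\jmath}$ gives $\varepsilon_j(i_j)\leq\varepsilon_j(i_{\bar\jmath})$, and the claim follows. In particular, $i_k=i_{k+1}$.

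Conversely, every column $0\leq i<2^k$ occurs. Map the long chain into column $i$. Send $(s_j,y_j,t_j)$ to $(v_j,w_j,w_j)$ if $\varepsilon_j(i)=0$, and to $(v_j',v_j',w_j')$ otherwise. Now apply Lemma~\ref{lem:lists}(a) with $T=\{p_k,p_{k+1}\}$.
\end{proof}

\section{The projective dimension}\label{sect:pdim}

\subsection{Linear bounds in the width}
Our upper bounds rest on the following lemma.

\begin{lemma}\label{lem:peel}
Let $P'$ be a possibly empty poset, and let $y_p$, for $p\in P'$, be distinct variables of a polynomial ring $S$. Let $J\subseteq S$ be generated by squarefree monomials $u$ for which $\{p\colon y_p\mid u\}$ is an order ideal of $P'$. Then
\[ \pdim S/J\leq\ac(P')+\max_{J'}\pdim S'/J', \]
where $J'$ runs over the ideals obtained by setting each $y_p$ to $0$ or $1$.
\end{lemma}
\begin{proof}
We use induction on $|P'|$, the empty case being trivial. Let $p$ be minimal in $P'$. Let $J_0,J_1\subseteq\bar S$ be obtained from $J$ by setting $y_p=0$ and $y_p=1$, respectively. The exact sequence
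\[ 0\to S/(J:y_p)\to S/J\to S/(J,y_p)\to0 \]
gives $\pdim S/J\leq\max\{\pdim\bar S/J_1,\ 1+\pdim\bar S/J_0\}$.

The ideal $J_1$ satisfies the hypothesis for $P'\setminus\{p\}$. The generators of $J_0$ involve no $y_{p'}$ with $p'\geq p$, so we may set these variables to $0$. Then $J_0$ satisfies the hypothesis for $P'\setminus\up p$. All elements of this poset are incomparable with $p$, so its width is at most $\ac(P')-1$. The claim follows by induction.
\end{proof}

\Projective
\begin{proof}
The implication ``(a)$\Rightarrow$(b)'' is trivial.

\smallskip\noindent``(c)$\Rightarrow$(a)'':
Condition (c) says that, for each $q\in Q$, at least one of $\dn q$ and $\up q$ is a chain. The elements for which $\dn q$ is a chain form an order ideal. List them from the bottom up, and then list the other elements from the top down. This gives an enumeration $q_1,\dots,q_m$ of $Q$ in which, for each $k$, one of $\dn q_k$ and $\up q_k$ is a chain contained in $\{q_1,\dots,q_k\}$.

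Let $\pi_k$ be the largest projective dimension of a quotient by an ideal obtained from $L(P,Q)$ by setting each $x_{p,q_i}$ with $i\leq k$ to $0$ or $1$. Then $\pi_0=\pdim\KK[P,Q]$ and $\pi_m=0$. So it suffices to show that $\pi_{k-1}\leq\ac(P)+\pi_k$.

Let $J$ be one of the ideals considered for $\pi_{k-1}$, and put $q=q_k$. By symmetry we may assume that $C=\dn q\setminus\{q\}$ is a chain contained in $\{q_1,\dots,q_{k-1}\}$. Call an order-preserving map on a subposet of $P$ \emph{allowed} if none of its variables has been set to $0$. Then $J$ is generated by the images of the $u_\phi$ for the allowed maps $\phi\colon P\to Q$.

Consider all allowed maps from order ideals of $P$ to $C$. Let $D$ be the union of their domains. For $p\in D$ let $\theta(p)$ be the least value that any of them takes at $p$. Then $D$ is an order ideal, $\theta\colon D\to C$ is order-preserving, and all variables $x_{p,\theta(p)}$ have been set to $1$.

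Let $\phi\colon P\to Q$ be allowed. Its restriction to $\phi^{-1}(C)$ is one of the maps just considered. Hence $\phi^{-1}(C)\subseteq D$, and $\theta\leq\phi$ on the order ideal $D\cap\phi^{-1}(\dn q)$. Replacing $\phi$ by $\theta$ on this order ideal gives an allowed map $\psi$, and the image of $u_\psi$ divides that of $u_\phi$. Moreover,
\[ \psi^{-1}(q)=\phi^{-1}(\dn q)\setminus D \]
is an order ideal of $P\setminus D$. Thus we may set $x_{p,q}=0$ for $p\in D$ without changing the minimal generators of $J$. Lemma~\ref{lem:peel} then applies to the variables $x_{p,q}$ with $p\in P\setminus D$. It shows that the quotient by $J$ has projective dimension at most $\ac(P)+\pi_k$.

\smallskip\noindent``(b)$\Rightarrow$(c)'':
Suppose that $X\subseteq Q$, and let $d\geq2$. We construct a connected poset $P$ with $\ac(P)\leq8d^2$ and $\pdim\KK[P,Q]\geq d^3$, using only lists contained in $X$. The indices $u,v,j$ run over $[d]$. Take:
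\begin{itemize}
\item elements $f_{u,j}$ with list $\{\alpha,\alpha'\}$, and elements $g_{v,j}$ with list $\{\omega,\omega'\}$;
\item chains $c_{u,v,1}<\dots<c_{u,v,d}$ with $f_{u,j}<c_{u,v,j}<g_{v,j}$, whose elements have the list $\{\alpha,\mu,\omega\}$;
\item elements $y_1,\dots,y_{d-1}$ with list $\{\alpha,\omega\}$, where $y_\ell$ is above all $f_{u,j}$ with $j>\ell$ and below all $g_{v,j}$ with $j\leq\ell$.
\end{itemize}
We say that $f_{u,j}$ is \emph{marked} if it is sent to $\alpha'$, and that $g_{v,j}$ is \emph{marked} if it is sent to $\omega'$.

Next we add elements that force some $g_{v,j}$ to be marked. Enumerate the $g_{v,j}$ as $g_1,\dots,g_N$, where $N=d^2$. Add $t_0,\dots,t_N$ and $h_1,\dots,h_N$ with $t_{k-1},t_k<h_k<g_k$. Give $t_0$ the list $\{\alpha\}$, $t_N$ the list $\{\alpha'\}$, the other $t_k$ the list $\{\alpha,\alpha'\}$, and each $h_k$ the list $\{\alpha,\alpha',\omega'\}$. An admissible map has different values at $t_{k-1}$ and $t_k$ for some $k$. It then sends $h_k$, and hence $g_k$, to $\omega'$. Conversely, if $g_k$ is marked, we can extend the map to the new elements: send $t_i$ to $\alpha$ for $i<k$ and to $\alpha'$ for $i\geq k$, send $h_k$ to $\omega'$, and give every other $h_i$ the value of $t_i$. Add the order-dual configuration, which forces some $f_{u,j}$ to be marked.

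The resulting poset $P$ is connected. It is covered by $N+2N+(d-1)+2(2N+1)\leq8d^2$ chains. Let $W$ be the set of the $d^3$ pairs $(c_{u,v,j},\mu)$.

Let $\phi$ be admissible, with $f_{u,j}$ and $g_{v,j'}$ marked. Then $j\leq j'$, since otherwise $y_{j'}$ would have no possible value. So $\alpha'\leq\phi(c_{u,v,j})\leq\omega'$, which forces $\phi(c_{u,v,j})=\mu$. Thus the graph of $\phi$ meets $W$.

Conversely, fix $u,v,j$ and mark only $f_{u,j}$ and $g_{v,j}$. Send $c_{u,v,i}$ to $\alpha$, $\mu$ or $\omega$ according as $i<j$, $i=j$ or $i>j$. Send every other chain $c_{u',v',\bullet}$ to $\alpha$ if $u'\neq u$, and to $\omega$ if $u'=u$. Send $y_\ell$ to $\alpha$ if $\ell\geq j$, and to $\omega$ if $\ell<j$. This extends to an admissible map whose graph meets $W$ only in $(c_{u,v,j},\mu)$. By Lemma~\ref{lem:lists}(b), $\pdim\KK[P,Q]\geq d^3$.
\end{proof}

Our first example shows that the bound in (a) cannot be lowered to the one in \eqref{P}.

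\begin{example}\label{ex:crown}
Let $Q=\mathbb{Z}/8$, where each even $i$ is below $i-1$ and $i+1$. Let $P$ consist of chains $c_1<\dots<c_4$ and $c_1'<\dots<c_4'$, with $c_1<c_4'$ and $c_1'<c_4$. Both posets are connected, $\ac(P)=2$, and $Q$ does not contain $X$. Take all lists equal to $Q$, and put
\[ W=\bigl(\{c_2,c_3'\}\times\{1,2,5,6\}\bigr)\cup\bigl(\{c_3,c_2'\}\times\{0,3,4,7\}\bigr). \]
A map avoiding $W$ must send $(c_1,\dots,c_4)$ to $(0,0,1,1)$ or $(4,4,5,5)$, and $(c_1',\dots,c_4')$ to $(2,2,3,3)$ or $(6,6,7,7)$. Each of the four combinations violates $c_1<c_4'$ or $c_1'<c_4$. So every graph meets $W$.

Now send $(c_1',\dots,c_4')$ to $(2,2,3,3)$, and send $(c_1,\dots,c_4)$ to one of
\[ (2,1,1,1),\quad(2,2,2,2),\quad(3,3,3,3),\quad(4,4,4,3). \]
These maps meet $W$ only in $(c_2,1)$, $(c_2,2)$, $(c_3,3)$ and $(c_3,4)$, respectively. The symmetry that adds $2$ and swaps the two chains provides such a map for every element of $W$. By Lemma~\ref{lem:lists}(b) and Theorem~\ref{thm:pdim}, $\pdim\KK[P,Q]=16=\ac(P)\cdot|Q|$. The right-hand side of \eqref{P} is $15$.
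\end{example}

For general $Q$ there is no bound linear in $|Q|$, even when $\ac(P)=2$.

\begin{example}\label{ex:quadratic}
Let $n\geq2$. Let $P$ consist of chains $c_1<\dots<c_n$ and $c_{n-1}'<\dots<c_1'$, together with a least element $\hat0$ and a greatest element $\hat1$. Let $Q$ consist of antichains $A=\{a_1,\dots,a_n\}$, $M$ and $B=\{b_1,\dots,b_n\}$, where $|M|=2n$, all of $A$ is below all of $M$, and all of $M$ is below all of $B$. Put $\Lambda_{\hat0}=A$, $\Lambda_{\hat1}=B$ and
\[ \Lambda_{c_k}=\{a_i\colon i>k\}\cup M\cup\{b_j\colon j<k\},\qquad\Lambda_{c_k'}=\{a_i\colon i\leq k\}\cup\{b_j\colon j>k\}. \]
Let $\phi$ be admissible with $\phi(\hat0)=a_i$ and $\phi(\hat1)=b_j$. Then $i\leq j$, as otherwise $c_j'$ has no possible value. Hence $\phi(c_i)\in M$. Conversely, for $k\in[n]$ and $m\in M$ there is an admissible map that sends $c_k$ to $m$ and all other elements to $a_k$ or $b_k$. Lemma~\ref{lem:lists}(b) with $W=\{c_1,\dots,c_n\}\times M$ gives $\pdim\KK[P,Q]\geq2n^2=|Q|^2/8$.
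\end{example}

\subsection{Two classes for which the conjecture holds}

\Positive
\begin{proof}
The last assertion follows from \eqref{P} and (F3). By (F1) we may assume that $P$ and $Q$ are connected; note that the components of a member of $\Vc$ belong to $\Vc$. Then \eqref{P} reads $\pdim\KK[P,Q]\leq\ac(P)(|Q|-1)+1$.

\smallskip\noindent{\sf Case I.} $Q\in\Vc$.\\
Both $\rho$ and $\ac$ are additive under disjoint unions. Neither changes when a least or a greatest element is adjoined to a nonempty poset. Indeed, the new element is comparable with everything, so it neither belongs to a rigid pair nor makes another pair rigid. Hence $\rho(Q)=\ac(Q)$, and \eqref{R} follows from Theorem~\ref{thm:target}.

We prove \eqref{P} for all $P$ by induction on $|Q|$. If $|Q|=1$, then $L(P,Q)$ is principal. Otherwise we may assume by symmetry that $Q$ is obtained from $Q'\in\Vc$ by adjoining a least element $\hat0$. Since $\phi^{-1}(\hat0)$ is always an order ideal, Lemma~\ref{lem:peel} applies to the variables $x_{p,\hat0}$.

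Set each of them to $0$ or $1$, and let $D$ be the largest order ideal of $P$ on which they are all set to $1$. If $D=P$, we obtain the unit ideal. Otherwise we obtain the ideal generated by $L(P\setminus D,Q')$. Indeed, every surviving map sends $P\setminus D$ to $Q'$, and every order-preserving map $P\setminus D\to Q'$ extends by the value $\hat0$ on $D$. The number of components of a poset is at most its width. So the induction hypothesis gives
\[ \pdim\KK[P\setminus D,Q']\leq\ac(P)(|Q'|-1)+1. \]
Adding $\ac(P)$ yields \eqref{P}.

\smallskip\noindent{\sf Case II.} The Hasse diagram of $P$ is a tree.\\
The blocks of $P$ are its edges, so \eqref{R} follows from Theorem~\ref{thm:source}. For \eqref{P} we may assume $|P|\geq2$ by (F4). Let $i=\pdim\KK[P,Q]$, and choose $R$ with $\beta_{i,R}(\KK[P,Q])\neq0$. All $R_p$ are nonempty. By Proposition~\ref{prop:blocks} and the K\"unneth formula, there are integers $\delta_e\geq1$, indexed by the edges $e$, such that
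\[ \tilde H_{\delta_e-1}\bigl(\Delta_{R\cap(e\times Q)}(e)\bigr)\neq0\quad\text{and}\quad\sum_e\delta_e=|R|-i. \]
For a subgraph $G$ of the Hasse diagram put
\[ w(G)=\sum_{p\in V(G)}(|R_p|-1)-\sum_{e\in E(G)}(\delta_e-1). \]
Since $P$ is a tree, $w(P)=i-1$.

Let $C$ be a saturated chain in $P$. Then $\KK[C,Q]$ has a nonzero Betti number in homological degree $w(C)+1$ and multidegree $R\cap(C\times Q)$. For $|C|\geq2$ this follows again from Proposition~\ref{prop:blocks} and the K\"unneth formula, and for $|C|=1$ from the Koszul complex. By (F4),
\[ 0\leq w(C)\leq|Q|-1. \]

Cover the elements of $P$ by saturated chains $C_1,\dots,C_a$, where $a=\ac(P)$. Let $G_j$ be the union of the graphs $C_1,\dots,C_j$, with $G_0$ empty. The graph $G_{j-1}\cap C_j$ is a disjoint union of saturated chains, so $w(G_{j-1}\cap C_j)\geq0$. Hence $w(G_j)\leq w(G_{j-1})+|Q|-1$. Finally, $G_a$ contains all vertices and $\delta_e\geq1$ for all $e$. Therefore
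\[ i-1=w(P)\leq w(G_a)\leq\ac(P)(|Q|-1).\qedhere \]
\end{proof}

\section{Open problems}\label{sect:open}

Theorems~\ref{thm:target} and~\ref{thm:source} decide the validity of \eqref{R} when either poset is fixed. For \eqref{P} our results are less complete. Theorem~\ref{thm:pdim} shows that \eqref{P} can hold for all $P$ only if $Q$ does not contain $X$. By Example~\ref{ex:crown}, this condition is not sufficient.

\begin{problem}
Which posets $Q$ without a subposet $X$ satisfy \eqref{P} for all $P$?
\end{problem}

We also do not know the analogue of $\rho$ for the projective dimension.

\begin{problem}
For a connected poset $P$, describe $\sup_Q\pdim\KK[P,Q]/|Q|$ combinatorially.
\end{problem}

By Theorem~\ref{thm:positive}, this supremum equals $\ac(P)$ if the Hasse diagram of $P$ is a tree. By Example~\ref{ex:quadratic}, it is unbounded on posets of width $2$.

\end{document}
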